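# A short proof of cutoff for the Metropolis random transposition walk with Ewens stationary distribution

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Jiang's theorem [*Ann. Appl. Probab.* **25** (2015) 1581–1615] that the Metropolis random transposition walk on $S_n$, started at the identity and converging to the Ewens distribution with parameter $\theta^{-1}$, has total variation cutoff at $\frac12(\theta^{-1}\vee1)\,n\log n$ with window $n$. In continuous time the law of the walk is a mixture of products of Ewens distributions. Every component other than the stationary one has too many fixed points on average, so a single two-state calculation bounds the total weight of those components. No characters or Jack polynomials are used.

## 1. Introduction

Multiplying a permutation by a transposition either merges two of its cycles or splits one of them in two. If the transposition is chosen uniformly, repeating this step gives the random transposition walk. Diaconis and Shahshahani [5] used the characters of $S_n$ to show that this walk, with a little holding, becomes uniform abruptly after $\frac12 n\log n$ steps. A probabilistic proof was later given by Berestycki, Schramm and Zeitouni [1].

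The Ewens distribution gives a permutation $\sigma$ mass proportional to $\alpha^{\ell(\sigma)}$, where $\ell(\sigma)$ is its number of cycles. The Metropolis rule turns random transpositions into a chain with this stationary distribution. Hanlon [6] diagonalized the chain on cycle types by means of Jack polynomials, and Diaconis and Hanlon [4] began the study of its mixing time. Jiang [8] proved cutoff for every $\alpha\ne1$, and his is the only earlier proof we know of. Its upper bound sums the whole spectral expansion, using estimates for deformed hook products. Its lower bound expands the square of an eigenfunction by explicit formulas for Jack polynomials.

In this paper we prove the same theorem without diagonalizing the chain. We show that, in continuous time, the walk has the law of a permutation obtained by cutting $\{1,\dots,n\}$ into random blocks and placing an independent Ewens permutation on each block. If there is only one block, the permutation is stationary. Each further block raises the expected number of fixed points by an amount bounded away from zero. That expectation is known exactly, because a given point alternates between being fixed and not fixed as a two-state Markov chain. This bounds the probability of having more than one block, and yields the sharp mixing time.

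Several ingredients have precedents. The closest work is that of White [9], who treats a lazy walk with $\alpha=1$. He constructs a random set partition within whose blocks the permutation is uniform, verifies this property by a detailed calculation with cycle types, and estimates in two stages the time needed to reach a single block. Our Proposition 4.3 is an Ewens analogue of his construction at the level of distributions, and is an intertwining in the sense of Diaconis and Fill [3]. The identity behind it, Lemma 4.2, is due to Cai and Jing [2], who state it for the Laplace–Beltrami operator on symmetric functions. We prove it in a few lines. The passage from continuous to discrete time is an easy case of an argument of Hermon and Peres [7], and the lower bound is the classical coupon collector argument.

What we add is the probabilistic reading of the Cai–Jing identity for all $\alpha$, and the observation that fixed points alone control the resulting mixture, so that the evolution of the blocks never has to be analyzed. Using an eigenfunction to bound the probability that absorption has not yet occurred is a familiar device in other settings; see Wilson [10]. None of the cited results is assumed below.

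## 2. The Metropolis walk from the identity

Fix $\theta>0$, let $n\ge2$, and put
$$
\alpha=\theta^{-1},\qquad \varepsilon=1\wedge\theta,\qquad
\pi(\sigma)=\frac{\alpha^{\ell(\sigma)}}{\alpha(\alpha+1)\cdots(\alpha+n-1)}\quad(\sigma\in S_n).
$$
From $\sigma$, the chain $P_\theta$ proposes $\sigma\cdot(i\,j)$, where $\{i,j\}$ is a uniformly chosen pair of distinct points. If $i$ and $j$ lie in different cycles, the proposal is a *merge* and is accepted with probability $1\wedge\theta=\varepsilon$. Otherwise it is a *split* and is accepted with probability $1\wedge\theta^{-1}=\varepsilon\alpha$. After a rejection the chain stays at $\sigma$. Thus
$$
P_\theta=I+\frac{\varepsilon}{\binom n2}\,L, \tag{1}
$$
where $L$ is the generator of the continuous time chain that performs each merge at rate $1$ and each split at rate $\alpha$. A merge divides $\pi$ by $\alpha$ and is undone by a split, so $L$ and $P_\theta$ are reversible with respect to $\pi$.

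**Theorem 2.1.** *Let $\theta\in(0,\infty)\setminus\{1\}$ and*
$$
d_n(k)=\|P_\theta^k(\mathrm{id},\cdot)-\pi\|_{\mathrm{TV}},\qquad
t(c)=\Big\lfloor \tfrac12(\theta^{-1}\vee1)\,n(\log n+c)\Big\rfloor .
$$
*For every real $c$,*
$$
\limsup_{n\to\infty}d_n(t(c))\le(1\vee\theta)\,e^{-c}, \tag{2}
$$
$$
\liminf_{n\to\infty}d_n(t(c))\ge1-6(1\vee\theta^{-1})\,e^{c}. \tag{3}
$$
*In particular,*
$$
\lim_{c\to\infty}\limsup_{n\to\infty}d_n(t(c))=0,\qquad
\lim_{c\to-\infty}\liminf_{n\to\infty}d_n(t(c))=1.
$$

The upper bound comes from a pointwise estimate in continuous time.

**Theorem 2.2.** *For all $\theta>0$, $n\ge2$, $s\ge0$ and $\sigma\in S_n$,*
$$
e^{sL}(\mathrm{id},\sigma)\ \ge\ \Big(1-(1\vee\theta)(n-1)\,e^{-(n-1+\alpha)s}\Big)\,\pi(\sigma).
$$

**Remark.**

(1) The two limits at the end of Theorem 2.1 are the main theorem of [8]. The proof there passes through an $\mathcal L^2$ estimate, which we neither need nor recover.

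(2) Theorem 2.2 includes $\theta=1$. It then says that random transpositions, each applied at rate $1$, have separation distance at most $(n-1)e^{-ns}$ at time $s$.

(3) The hypothesis $\theta\ne1$ is used only in the passage to discrete time. It cannot be dropped, since $P_1$ has period two.

Sections 3 and 4 prepare the proof. Theorem 2.2 and the bound (2) are proved in Section 5, and the bound (3) in Section 6.

## 3. Preliminaries on discrete and continuous time

The first lemma is a version of the argument of [7]. The maximal inequality used there is replaced by a telescoping sum.

**Lemma 3.1.** *Let $P$ be a Markov matrix on a finite set, reversible with respect to a positive probability measure $\pi$. Suppose that its eigenvalues lie in $[-\rho,1]$, where $0\le\rho<1$. For every state $x$ and all positive integers $\lambda,m,r$,*
$$
\|P^{\lambda+m+r}(x,\cdot)-\pi\|_{\mathrm{TV}}
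\le\|e^{\lambda(P-I)}(x,\cdot)-\pi\|_{\mathrm{TV}}
+\frac{\lambda}{r^2}+2r\Big(\frac1m+2\rho^m\Big).
$$

*Proof.* Let $(X_j)$ be the chain started at $x$, and let $N$ be an independent Poisson variable with mean $\lambda$. Then $X_N$ has law $e^{\lambda(P-I)}(x,\cdot)$; call its total variation distance from $\pi$ $\delta$. Put $k=\lambda+m+r$, fix a set $A$, and define the function
$$
G=\min_{m\le j\le m+2r}P^j1_A ,\qquad 0\le G\le1 .
$$
On the event $|N-\lambda|\le r$ we have $m\le k-N\le m+2r$, and hence
$$
\mathbb P(X_k\in A\mid N,X_N)=P^{k-N}1_A(X_N)\ge G(X_N).
$$
By Chebyshev's inequality,
$$
\mathbb P(X_k\in A)\ge\mathbb E\,G(X_N)-\frac{\lambda}{r^2}\ge\pi(G)-\delta-\frac\lambda{r^2}.
$$
Next,
$$
G\ge P^m1_A-\sum_{j=m}^{m+2r-1}\big|P^j(I-P)1_A\big| .
$$
The quantity $|y^j(1-y)|$ is at most $1/(j+1)$ on $[0,1]$ and at most $2\rho^j$ on $[-\rho,0]$. Since $P$ is self-adjoint on $\mathcal L^2(\pi)$, each term of the sum has $\mathcal L^2(\pi)$ norm, and therefore $\pi$-mean, at most $1/m+2\rho^m$. Thus $\pi(G)\ge\pi(A)-2r(1/m+2\rho^m)$. Combine the two estimates and maximize $\pi(A)-\mathbb P(X_k\in A)$ over $A$. ∎

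**Lemma 3.2.** *Every eigenvalue of $P_\theta$ is at least $-(\theta\wedge\theta^{-1})$.*

*Proof.* Each $\sigma$ has $\binom n2$ neighbours $\tau=\sigma\cdot(i\,j)$. For each of them, one of the moves $\sigma\to\tau$ and $\tau\to\sigma$ is a merge and the other is a split. So every column of $L$ has absolute sum
$$
\sum_\tau|L(\tau,\sigma)|=\sum_{\tau\ne\sigma}\big(L(\sigma,\tau)+L(\tau,\sigma)\big)=(1+\alpha)\binom n2 ,
$$
and this bounds the modulus of every eigenvalue of $L$. By (1), the eigenvalues of $P_\theta$, which are real, are at least $1-\varepsilon(1+\alpha)=-(\theta\wedge\theta^{-1})$. ∎

Under the Ewens distribution on $S_a$, $a\ge1$, a given point is fixed with probability
$$
\phi_a=\frac{\alpha}{\alpha+a-1},
$$
as one sees by comparing the normalizing constants for $S_{a-1}$ and $S_a$. Since $a(1\wedge\alpha)\le\alpha+a-1\le a(1\vee\alpha)$, the expected number of fixed points satisfies
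$$
1\wedge\alpha\ \le\ a\phi_a\ \le\ 1\vee\alpha . \tag{4}
$$

**Lemma 3.3.** *Let $(Y_s)_{s\ge0}$ be the chain with generator $L$ started at the identity. Then*
$$
\mathbb P(Y_s(1)=1)-\phi_n=\frac{n-1}{\alpha+n-1}\,e^{-(n-1+\alpha)s}.
$$

*Proof.* Only the transpositions $(1\,j)$ change the image of $1$. If $\sigma(1)=1$, all $n-1$ of them are merges, and after any of them $1$ is no longer fixed. If $\sigma(1)\neq1$, exactly one of them makes $1$ fixed, namely the one with $j=\sigma^{-1}(1)$, and it is a split. Hence $f(s)=\mathbb P(Y_s(1)=1)$ solves $f'=-(n-1)f+\alpha(1-f)$ with $f(0)=1$. ∎

## 4. Results on cycle index polynomials

Let $p_1,p_2,\dots$ be indeterminates and write $\partial_i=\partial/\partial p_i$. For a permutation $\sigma$ of a finite set, let $p_\sigma=\prod_C p_{|C|}$, where $C$ runs over the cycles of $\sigma$. Every monomial has this form. Define a linear operator $D$ on polynomials by
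$$
Dp_\sigma=\sum_{\tau\ne\sigma}L(\sigma,\tau)\,(p_\tau-p_\sigma),
$$
where $L$ is the generator on the symmetric group containing $\sigma$. The right side depends only on the cycle type of $\sigma$, so $D$ is well defined.

For a signed measure $\eta$ on $S_n$, put $Z(\eta)=\sum_\sigma\eta(\sigma)p_\sigma$. Then $Z(\eta L)=DZ(\eta)$. A conjugation invariant measure $\eta$ is determined by $Z(\eta)$, and $\eta L$ is again conjugation invariant.

**Lemma 4.1.** *For polynomials $F_1,\dots,F_l$,*
$$
D(F_1\cdots F_l)=\sum_{x}(DF_x)\prod_{z\ne x}F_z+\sum_{x<y}B(F_x,F_y)\prod_{z\ne x,y}F_z ,
$$
*where*
$$
B(F,F')=\sum_{i,j\ge1}(p_{i+j}-p_ip_j)\,(i\partial_iF)\,(j\partial_jF').
$$

*Proof.* By linearity we may take $F_x=p_{\sigma_x}$, where the $\sigma_x$ permute disjoint sets. Transpositions inside one of these sets give the first sum. A transposition between the $x$th and $y$th sets is a merge, so it has rate $1$. If $\sigma_x$ has $m_i$ cycles of length $i$ and $\sigma_y$ has $m_j'$ cycles of length $j$, then $im_i\cdot jm'_j$ such transpositions join an $i$-cycle of $\sigma_x$ to a $j$-cycle of $\sigma_y$. Each replaces a factor $p_ip_j$ by $p_{i+j}$. This gives the second sum. ∎

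Now put $g_0=1$, $g_a=0$ for $a<0$, and
$$
g_a=\frac1{a!}\sum_{\sigma\in S_a}\alpha^{\ell(\sigma)}p_\sigma\qquad(a\ge1).
$$
For $a\ge1$ this is a positive multiple of the image under $Z$ of the Ewens distribution on $S_a$. We have
$$
Dg_a=0,\qquad i\partial_ig_a=\alpha g_{a-i},\qquad a g_a=\alpha\sum_{i\ge1}p_ig_{a-i}. \tag{5}
$$
The first identity is stationarity. For the second, note that $ip_i\partial_i$ multiplies $p_\sigma$ by the number of points in $i$-cycles of $\sigma$. For $i\le a$ there are $a!/(a-i)!$ ways to choose a point and an $i$-cycle through it, and deleting that cycle leaves an arbitrary permutation of $a-i$ points with one cycle fewer. The third identity follows on multiplying the second by $p_i$ and summing over $i$.

The next formula is that of Cai and Jing [2, Proposition 4.1], in our normalization.

**Lemma 4.2.** *For $a\ge b\ge1$,*
$$
B(g_a,g_b)=\alpha\sum_{v=0}^{b-1}(a+b-2v)\,g_{a+b-v}\,g_v-(a+\alpha)\,b\,g_ag_b ,
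$$
*and every coefficient $a+b-2v$ in the sum is positive.*

*Proof.* Put $h=a+b$. By (5), with $u=a-i$ and $v=b-j$,
$$
B(g_a,g_b)=\alpha^2\sum_{0\le u<a}\ \sum_{0\le v<b}p_{h-u-v}\,g_ug_v-ab\,g_ag_b .
$$
Within the triangle $\{u,v\ge0,\ u+v<h\}$, the condition $u\ge a$ forces $v<b$. So the double sum is the sum over the part of the triangle with $v<b$, minus the sum over the part with $u\ge a$. Apply the third identity in (5), summing over $u$ in the first part and over $v$ in the second. This gives
$$
B(g_a,g_b)=\alpha\sum_{v=0}^{b-1}(h-v)\,g_{h-v}\,g_v-\alpha\sum_{u=a}^{h-1}(h-u)\,g_u\,g_{h-u}-ab\,g_ag_b .
$$
In the second sum substitute $v=h-u$, which runs from $1$ to $b$, and collect terms. Positivity follows from $v<b\le a$. ∎

Let $\mu=(\mu_1\ge\dots\ge\mu_{\ell(\mu)})$ be a partition of $n$. Divide $\{1,\dots,n\}$ uniformly at random into blocks of sizes $\mu_1,\dots,\mu_{\ell(\mu)}$, and place independent Ewens permutations with parameter $\alpha$ on the blocks. Let $\pi_\mu$ be the law of the resulting element of $S_n$. It is conjugation invariant, and $Z(\pi_\mu)$ is a positive multiple of $g_\mu=\prod_ig_{\mu_i}$. The extreme cases are $\pi_{(n)}=\pi$ and $\pi_{(1^n)}=\delta_{\mathrm{id}}$.

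**Proposition 4.3.** *For each $s\ge0$ there is a probability distribution $w_s$ on the partitions of $n$ such that*
$$
e^{sL}(\mathrm{id},\cdot)=\sum_{\mu}w_s(\mu)\,\pi_\mu .
$$

*Proof.* Apply Lemma 4.1 to $g_\mu$. The first sum vanishes because $Dg_a=0$. By Lemma 4.2, the second is a multiple of $g_\mu$ plus a nonnegative combination of the $g_\nu$, with $\nu$ a partition of $n$. Since $Z$ is injective on conjugation invariant measures,
$$
\pi_\mu L=\sum_\nu Q(\mu,\nu)\,\pi_\nu \tag{6}
$$
for a matrix $Q$ with nonnegative off-diagonal entries. Taking total masses in (6) shows that the rows of $Q$ sum to zero. Hence $Q$ is a Markov generator and $e^{sQ}$ is a stochastic matrix. Iterating (6) gives $\pi_\mu e^{sL}=\sum_\nu e^{sQ}(\mu,\nu)\pi_\nu$. Take $\mu=(1^n)$. ∎

## 5. The upper bound

*Proof of Theorem 2.2.* Under $\pi_\mu$, the point $1$ falls in the $i$th block with probability $\mu_i/n$, and is then fixed with probability $\phi_{\mu_i}$. Also $\phi_a-\phi_n=\phi_a\,(n-a)/(\alpha+n-1)$. Using (4) and $\sum_i(n-\mu_i)=n(\ell(\mu)-1)$, we get
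$$
\pi_\mu\{\sigma:\sigma(1)=1\}-\phi_n
=\sum_i\frac{\mu_i\phi_{\mu_i}\,(n-\mu_i)}{n(\alpha+n-1)}
\ \ge\ \frac{(1\wedge\alpha)\,(\ell(\mu)-1)}{\alpha+n-1}.
$$
Average this inequality over $\mu$ with the weights $w_s$ of Proposition 4.3. The average of the left side is given by Lemma 3.3. As $1/(1\wedge\alpha)=1\vee\theta$, we obtain
$$
1-w_s\big((n)\big)\ \le\ \sum_\mu w_s(\mu)\,(\ell(\mu)-1)\ \le\ (1\vee\theta)(n-1)\,e^{-(n-1+\alpha)s}.
$$
Finally, $e^{sL}(\mathrm{id},\sigma)\ge w_s((n))\,\pi(\sigma)$ by Proposition 4.3. ∎

*Proof of (2).* Let $\rho=\theta\wedge\theta^{-1}$, which is less than $1$ because $\theta\ne1$. Choose
$$
m=\lceil n^{3/4}\rceil,\qquad r=\lceil n^{2/3}\rceil,\qquad\lambda=t(c)-m-r ,
$$
so that $\lambda$ is a positive integer for large $n$. By (1), $e^{\lambda(P_\theta-I)}=e^{sL}$ with $s=\varepsilon\lambda/\binom n2$. Since $1/\varepsilon=\theta^{-1}\vee1$,
$$
(n-1)s=\frac{2\varepsilon\lambda}{n}=\log n+c+o(1).
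$$
A probability measure that dominates $(1-\delta)\pi$, with $\delta\geq 0$, is within $\delta$ of $\pi$ in total variation. So Theorem 2.2, together with Lemmas 3.1 and 3.2, gives
$$
d_n(t(c))\le(1\vee\theta)\,n\,e^{-(n-1)s}+\frac\lambda{r^2}+\frac{2r}{m}+4r\rho^m .
$$
The first term tends to $(1\vee\theta)e^{-c}$. The other three tend to $0$, because $\lambda=O(n\log n)$ and $\rho<1$ is fixed. ∎

## 6. The lower bound

*Proof of (3).* Run the chain as follows. At each step draw a uniform pair $\{i,j\}$ and an independent uniform variable $\xi\in[0,1]$, and accept the proposal if $\xi$ is at most its acceptance probability. Whenever $\xi\le\varepsilon$, mark both $i$ and $j$.

A proposal involving a fixed point is a merge, so it is accepted only if $\xi\le\varepsilon$. Since the chain starts at the identity, every unmarked point is therefore still fixed.

Let $U$ be the number of unmarked points after $k=t(c)$ steps. A given point belongs to $n-1$ pairs, and $2n-3$ pairs contain at least one of two given points. Hence, as $n\to\infty$,
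$$
\mathbb E\,U=n\Big(1-\frac{2\varepsilon}{n}\Big)^k\to e^{-c},
$$
$$
\mathbb E\,U(U-1)=n(n-1)\Big(1-\frac{4\varepsilon}{n}+\frac{2\varepsilon}{n(n-1)}\Big)^k\to e^{-2c}.
$$
It follows that $\operatorname{Var}U\to e^{-c}$.

Let $A$ be the set of permutations with at least $e^{-c}/2$ fixed points. Chebyshev's inequality gives
$$
\liminf_{n\to\infty}P_\theta^{k}(\mathrm{id},A)\ \ge\ \liminf_{n\to\infty}\mathbb P\big(U\ge e^{-c}/2\big)\ \ge\ 1-4e^{c}.
$$
On the other hand, Markov's inequality and (4) give $\pi(A)\le2e^c\,n\phi_n\le2(1\vee\theta^{-1})e^c$. Subtracting proves (3), and completes the proof of Theorem 2.1. ∎
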